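\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\title{\bf Partition Refinement for the Maximum Agreement Forest Problem on Multiple Rooted Multifurcating Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Maximum Agreement Forest problem on $m$ rooted multifurcating forests with $n$ labels, Shi, Chen, Feng and Wang stated the time bounds $O(2.42^k m^3n^4)$ for hard polytomies and $O(2.74^k m^3n^5)$ for soft polytomies. We prove both bounds more briefly by refining one partition of the labels instead of editing $m$ forests. The hard version then needs three rules and takes time $O(2.42^k mn^3)$. The soft version takes time $O(2.74^k m^2n^4)$, by an argument that also avoids an unsafe rule of the original algorithm.
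\end{abstract}

\section{Introduction}

Different genes of the same taxa can have different phylogenetic trees, for example after hybridization or lateral gene transfer. One measure of the disagreement is the least number of pieces into which the trees must be cut to become identical. Such a common subforest is a {\it maximum agreement forest} (MAF) \cite{hein}. For two rooted binary trees its order determines the rooted subtree prune and regraft distance, and is NP-hard to compute \cite{bs}.

In applications there are often many trees, and they contain {\it polytomies}, that is, vertices with more than two children. A {\it hard} polytomy records simultaneous speciation and must be preserved. A {\it soft} polytomy records uncertainty and may be resolved freely. This gives two problems, {\sc hMaf} and {\sc sMaf}.

\smallskip
{\bf Approximation Algorithms}. For two rooted trees with soft polytomies, van Iersel {\it et al.}~\cite{iersel} obtained ratio 4 and Whidden {\it et al.}~\cite{wbz2} ratio 3. Chen {\it et al.}~\cite{csw} obtained ratio 3 for multiple rooted binary trees.

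\smallskip
{\bf Parameterized Algorithms}. For two rooted binary trees, Whidden {\it et al.}~\cite{wbz} gave an $O^*(2.42^k)$ algorithm, where $O^*$ hides polynomial factors. Mestel {\it et al.}~\cite{mestel} lowered the base to $2.3391$, and Shi {\it et al.}~\cite{balanced} recently reached every base above $(1+\sqrt5)/2$. The base $2.42$ is also known for two trees with soft polytomies \cite{wbz2}.

For multiple multifurcating trees, Shi, Chen, Feng and Wang \cite{source} stated the bounds $O(2.42^km^3n^4)$ for {\sc hMaf} and $O(2.74^km^3n^5)$ for {\sc sMaf}. To our knowledge, the journal version \cite{journal} retains only the first. The two algorithms of \cite{source} have nine and eight rules, which delete edges from several forests. A deletion need not lower the parameter, so a long amortized analysis, that of the ``$m$-BR-process'', is needed for both.

\smallskip
{\bf Our Contributions}. We solve {\sc hMaf} in time $O(2.42^kmn^3)$ and {\sc sMaf} in time $O(2.74^km^2n^4)$, for the same inputs and parameter as in \cite{source}. We keep only a partition of the labels, which need not describe a subforest of any input. Every branch adds a part, so the $m$-BR-process and its analysis disappear. For {\sc hMaf}, a suitable choice of siblings also removes the case analysis on their number and arrangement, and three rules remain. For {\sc sMaf} we use five rules and a dynamic program, which makes the hidden constant very large. A different argument is needed there, because one rule of \cite{source} is not safe (Section~\ref{sec:example}).

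The proofs are self-contained, but several ideas come from earlier work. Our initial number of parts is the separating-set lower bound of \cite{journal}; see also \cite{balanced}. Branching on overlapping parts and solving disjoint parts separately is the split-or-decompose method of \cite{mestel}. Branching Rule 2 and the Reduction Rule generalize sibling-pair rules of \cite{wbz,source}. Branching Rules 4 and 5 are analogues of the quartet rule of \cite{hm} and the sibling rule of \cite{cfs} for unrooted trees. The description of soft agreement forests follows \cite{iersel}. Decomposing by components of the crossing graph is classical \cite{gb,dress}, and the dynamic program is related to cluster reduction \cite{ls}.

Section 2 restates the problems in terms of partitions. Sections 3 and 4 treat {\sc hMaf}, Section 5 treats {\sc sMaf}, and Section 6 concludes.

\section{Definitions and Problem Formulations}

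\subsection{$X$-forest, Cluster}

Let $X$ be a set of $n$ labels. An {\it $X$-forest} $F$ is a set of rooted trees whose leaves are labeled bijectively by $X$ and whose other vertices have at least two children. Its {\it order} $Ord(F)$ is its number of components. In \cite{source} a special label $\rho$ is placed at a root. If that root has a child, we make $\rho$ and the child the two children of a new root. This preserves agreement forests and makes $\rho$ an ordinary label.

The {\it cluster} $L(v)$ of a vertex $v$ is the set of labels at or below $v$. For a label set $Y$ inside one component, $F[Y]$ is the smallest subtree containing $Y$, and $F|Y$ is obtained from it by suppressing vertices with one child. The clusters of $F|Y$ are the nonempty sets $L(v)\cap Y$.

A set $C$ {\it cuts} $Y$ if $Y\cap C$ and $Y\setminus C$ are both nonempty. Sets $C,D$ {\it conflict on} $Y$ if $Y$ meets each of $C\cap D$, $C\setminus D$ and $D\setminus C$. To {\it refine} a partition $\cP$ {\it by} $C$ is to replace each member $Y$ cut by $C$ with $Y\cap C$ and $Y\setminus C$. The result is written $\cP\wedge C$.

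\subsection{Agreement Forest}

A {\it subforest} of $F$ consists of the trees $F|Q$, where $Q$ ranges over a partition of $X$ for which the subtrees $F[Q]$ are defined and vertex-disjoint. A {\it binary resolution} of $F$ replaces each polytomy by a binary tree on its children. A {\it hard agreement forest} of $F_1,\dots,F_m$ is a subforest of every $F_i$. A {\it soft agreement forest} is, for every $i$, a subforest of some binary resolution of $F_i$.

\begin{quote}
{\sc hMaf} (respectively {\sc sMaf})\\
{\sc Input}: $X$-forests $F_1,\dots,F_m$ and a parameter $k$.\\
{\sc Output}: a hard (respectively soft) agreement forest of order at most $\max_i Ord(F_i)+k$, or ``no'' if there is none.
\end{quote}

Without qualification, ``cluster'' means a cluster of any $F_i$. A partition of a subset of $X$ is {\it admissible} if each member lies in one component of every $F_i$.

\begin{lemma}\label{lem:partition}
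An admissible partition $\cQ$ of $X$ is the label partition of a hard agreement forest if and only if
\begin{itemize}
\item[\rm(H1)] for each $i$, the subtrees $F_i[Q]$, $Q\in\cQ$, are vertex-disjoint, and
\item[\rm(H2)] $F_1|Q=\dots=F_m|Q$ for each $Q\in\cQ$.
\end{itemize}
It is the label partition of a soft agreement forest if and only if
\begin{itemize}
\item[\rm(S1)] each cluster cuts at most one $Q\in\cQ$, and
\item[\rm(S2)] no two clusters conflict on any $Q\in\cQ$.
\end{itemize}
\end{lemma}

\begin{proof}
The hard case restates the definition. A cluster of $F_i$ remains a cluster in every resolution, and a component that it cuts uses the edge above it. Also, two clusters of one tree are nested or disjoint. So a soft agreement forest satisfies (S1) and (S2).

Conversely, (S2) gives a binary tree $t_Q$ on each $Q$ that has all nonempty sets $L(v)\cap Q$ as clusters. By (S1), each edge of $F_i$ lies in at most one $F_i[Q]$. Resolve each non-leaf $v$ of $F_i$ as follows. For each $Q$, take the children $w$ for which the edge $vw$ lies in $F_i[Q]$. If there are any, the sets $L(w)\cap Q$ partition $L(v)\cap Q$, and we join these children as $t_Q$ joins these sets. Then join the resulting trees and the remaining children by an arbitrary binary tree. Only the set $Q$ that uses the edge above $v$, if any, passes through this last tree. So in the resolution the sets $Q$ span disjoint subtrees, and each induces $t_Q$.
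\end{proof}

\subsection{Solution, Instance, Branching Rule}

A {\it solution on} $U\subseteq X$ is an admissible partition of $U$ satisfying (H1) and (H2) in the hard version, or (S1) and (S2) in the soft version. Its members are {\it blocks}. A set is {\it closed} in a solution if it is a union of blocks.

\begin{lemma}\label{lem:cut}
In both versions, deleting labels from a solution leaves a solution. A cluster $C$ cuts at most one block $Q$, and replacing $Q$ by $Q\cap C$ and $Q\setminus C$ leaves a solution.
\end{lemma}

\begin{proof}
All four conditions survive deletion of labels, and $Q$ is unique by (H1) or (S1). In the hard version, $Q\cap C$ is a cluster of every $F_i|Q$, so an edge of $F_i$ separates the two pieces. In the soft version, a cluster cutting both pieces would conflict with $C$ on $Q$.
\end{proof}

An {\it instance} is a pair $(\cP,k)$, where $\cP$ is an admissible partition, whose members we call {\it parts}. Let $\opt(\cP)$ be the least size of a solution refining $\cP$. The task is to return a solution of this size if $\opt(\cP)\le|\cP|+k$, and ``no'' otherwise.

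Let $\cP_0$ be the coarsest admissible partition of $X$. By Lemma~\ref{lem:partition}, it suffices to solve the {\it initial instance}
\[ \bigl(\cP_0,\ k+\max_i Ord(F_i)-|\cP_0|\bigr). \]
Its parameter is at most $k$, since $|\cP_0|\ge Ord(F_i)$ for all $i$.

A {\it branching rule} lists refinements of $\cP$, its {\it children}. A child with $|\cP|+g$ parts has {\it gain} $g$ and is solved recursively with parameter $k-g$. The smallest solution found is returned. An instance with a negative parameter is answered ``no'' without a call. The rule is {\it safe} if some child $\cP'$ has $\opt(\cP')=\opt(\cP)$.

\section{Analysis for Overlaps and Sibling Sets}

Let $(\cP,k)$ be an instance of the hard version.

\subsection{Overlapping Parts}

\head{Case 1.} For some $i$ and distinct parts $Y,Z$, the subtrees $F_i[Y]$ and $F_i[Z]$ share a vertex $v$.

\head{Branching Rule 1.} [1] Divide $Y$ according to the components of $F_i-v$; [2] divide $Z$ in the same way.

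\begin{lemma}\label{lem:br1}
Branching Rule 1 is safe, and both gains are at least $1$.
\end{lemma}

\begin{proof}
The vertex $v$ is not a leaf, so it lies between two labels of $Y$ and between two labels of $Z$. This gives the gains. By (H1), $v$ lies in $F_i[Q]$ for at most one block $Q$, so every solution refining $\cP$ refines a child.
\end{proof}

\subsection{Sibling Set, Pendant Set}

Suppose that Case 1 does not hold. Then the solutions refining $\cP$ are exactly the unions of solutions on the parts. Fix a part $B$ with $|B|\ge2$. For solutions on $B$ we may work in the trees $T_i=F_i|B$.

Start with the set $S$ of children of a deepest non-leaf of $T_1$. For each cluster $C$ of $T_1,\dots,T_m$ in turn, replace $S$ by $S\cap C$ if $|S\cap C|\ge2$. At the end, $S$ is an intersection of clusters, and a cluster containing two labels of $S$ contains $S$. Hence all pairs of labels of $S$ have the same least common ancestor $r_i$ in $T_i$, and
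\begin{equation}\label{eq:S}
S=L(r_1)\cap\dots\cap L(r_m).
\end{equation}
If a vertex $v$ of $T_i[S]$ has a child $w$ outside $T_i[S]$, we call $L(w)$ a {\it pendant set}, hanging from $v$. The pendant sets of $T_i$ partition $L(r_i)\setminus S$.

\begin{lemma}\label{lem:pendant}
In every solution on $B$:
\begin{itemize}
\item[\rm(1)] the labels of $S$ that are not singleton blocks lie in one block;
\item[\rm(2)] if a block $Q$ contains two labels of $S$, then every pendant set hanging from a vertex of $T_i[Q]$ is closed.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Every non-singleton block meeting $S$ uses the common parent of $S$ in $T_1$.

(2) The set $Q\cap L(r_i)$ is the smallest cluster of $T_i|Q$ containing the two labels. By (H2) it does not depend on $i$, so by (\ref{eq:S}) it lies in $S$. Thus $Q$ misses the pendant set. Any other block cut by the pendant set would use the vertex from which it hangs, contrary to (H1).
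\end{proof}

\head{Case 2.} There are pendant sets $Y\ne Y'$, hanging from $v$ in $T_i$ and from $v'$ in $T_j$ (possibly $i=j$).

\medskip
Each of $v,v'$ divides $S$ into at least two classes. Some $a,b\in S$ are separated by both. Indeed, take two labels separated by $v$. If $v'$ does not separate them, it separates a third label from both, and $v$ separates that label from one of them.

\head{Branching Rule 2.} [1] $\cP\wedge\{a\}$; [2] $\cP\wedge\{b\}$; [3] $\cP\wedge Y\wedge Y'$.

\begin{lemma}\label{lem:br2}
Branching Rule 2 is safe, and its gains are at least $1,1,2$.
\end{lemma}

\begin{proof}
If neither $a$ nor $b$ is a singleton block, they share a block, which uses $v$ and $v'$. Then $Y$ and $Y'$ are closed by Lemma~\ref{lem:pendant}. As distinct nonempty subsets of $B\setminus S$, they divide $B$ into at least three parts.
\end{proof}

\head{Case 3.} All pendant sets, in all the trees, equal one set $Y$. If there are none, put $Y=\emptyset$.

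\head{Reduction Rule.} Pass to $\cP\wedge Y$, lowering $k$ by its gain, and delete all labels of $S$ but one. In the returned solution, add the deleted labels to the block of that label.

\begin{lemma}\label{lem:rr}
The Reduction Rule preserves $\opt$, and its last step produces a solution.
\end{lemma}

\begin{proof}
Take any $a\in S$ and a solution on $(B\setminus S)\cup\{a\}$ in which $Y$ is closed. Add $S$ to the block $Q$ of $a$. Each $L(r_i)$ is $S$ or $S\cup Y$, so $Q\cap L(r_i)=\{a\}$. Thus $T_i|(Q\cup S)$ is $T_i|Q$ with $a$ replaced by a star on $S$, and (H2) holds. Every other block misses $L(r_i)$ or lies in a pendant set of $T_i$. Its subtree therefore misses $T_i[S]$, and (H1) holds. Deleting labels again shows that the reduced optimum does not depend on the choice of $a$.

Conversely, take a solution on $B$. Choose $a\in S$, in a non-singleton block if possible. Delete $S\setminus\{a\}$ and refine by $Y$. By Lemma~\ref{lem:cut} the result is a solution, and the refinement adds at most one block. If $S$ lay in one block, it adds none, by Lemma~\ref{lem:pendant}(2). Otherwise the deletion removed a singleton block, by Lemma~\ref{lem:pendant}(1). So the size has not increased.
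\end{proof}

\section{Parameterized Algorithm for the {\sc hMaf} Problem}

\begin{quote}
{\sc Hard}$(\cP,k)$\\
1. In Case 1, apply Branching Rule 1.\\
2. Otherwise, if all parts are singletons, return $\cP$.\\
3. Otherwise, choose $B$ and $S$, and apply Branching Rule 2 in Case 2 or the Reduction Rule in Case 3.
\end{quote}

\begin{theorem}
The {\sc hMaf} problem can be solved in time $O(2.42^kmn^3)$.
\end{theorem}

\begin{proof}
Run {\sc Hard} on the initial instance. By Lemmas \ref{lem:br1}, \ref{lem:br2} and \ref{lem:rr}, it is correct, and each branching satisfies $T(k)\le2T(k-1)+T(k-2)$ for the number of leaves of the search tree. So there are $O((1+\sqrt2)^k)$ leaves. Each rule adds a part or deletes a label, and none removes a part, so the depth is at most $2n$. Computing the subtrees $F_i[Y]$, the set $S$ and the pendant sets takes time $O(mn^2)$ per call.
\end{proof}

\section{Parameterized Algorithm for the {\sc sMaf} Problem}

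We first reduce to a single part. We then branch as long as the clusters cross each other in a large connected pattern, and finish by dynamic programming.

A set $Y$ {\it agrees} if no two clusters conflict on it. Write $f(Y)=\opt(\{Y\})$, so $f(Y)=1$ exactly when $Y$ agrees. By Lemma~\ref{lem:cut}, $f$ is monotone under inclusion. A partition is {\it separated} if no cluster cuts two parts. It is {\it simple} if it is separated and at most one part disagrees. By (S1) and (S2),
\begin{equation}\label{eq:sum}
\opt(\cP)\ge\sum_{Y\in\cP}f(Y),\quad\text{with equality if $\cP$ is separated.}
\end{equation}

Put $c=2.735$, so that $2/c+2/c^2<0.999$. The {\it weight} of $(\cP,k)$ is $c^k$ if $\cP$ is simple, and $c^k/2$ otherwise. A rule is {\it efficient} if, for all $k$ above some constant, the calls that it makes have total weight at most $0.999$ times the weight of $(\cP,k)$.

\subsection{Partitions That Are Not Simple}

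\head{Case 4.} A cluster $C$ cuts two parts $Y$ and $Z$.

\medskip
Let $\cP_Y=\cP\wedge(Y\cap C)$ and $\cP_Z=\cP\wedge(Z\cap C)$. If one of these is simple, choose the names so that $\cP_Y$ is. Obtain $\cP^*$ from $\cP$ by refining all parts other than $Y$ by every cluster that cuts $Y$. Then $\cP^*$ refines $\cP_Z$.

\head{Branching Rule 3.} If $\cP_Y$ is not simple, take the children $\cP_Y$ and $\cP_Z$. Otherwise take
\begin{itemize}
\item[(a)] only $\cP_Y$, if $Y$ disagrees;
\item[(b)] only $\cP_Z$, if $Y$ agrees and $\cP^*=\cP_Z$;
\item[(c)] $\cP_Y$ and $\cP^*$, if $Y$ agrees and $\cP^*\ne\cP_Z$.
\end{itemize}

\begin{lemma}\label{lem:br3}
Branching Rule 3 is safe and efficient.
\end{lemma}

\begin{proof}
The children weigh at most $c^{k-1}+c^{k-2}<0.999\,c^k/2$ in every case. By (S1), every solution refining $\cP$ refines $\cP_Y$ or $\cP_Z$. It remains to justify (a)--(c). Let $s$ be the sum of $f$ over the parts other than $Y$ and $Z$.

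If $Y\cap C$ and $Y\setminus C$ both agree, then $\opt(\cP_Y)=2+f(Z)+s$. A smaller solution must have $Y$ as a block, and so refines $\cP^*$. This proves (c), and it proves (a) when both pieces agree. If one piece disagrees, then $Z$ agrees because $\cP_Y$ is simple. Lemma~\ref{lem:cut} gives $f(Y\cap C)+f(Y\setminus C)\le f(Y)+1$, so
\[ \opt(\cP_Y)\le f(Y)+2+s\le\opt(\cP_Z). \]

For (b), take a solution refining $\cP_Y$ and refine it by $C$, adding at most one block. It now refines $\cP^*$, so no cluster that cuts $Y$ cuts a block outside $Y$. We may therefore merge the two or more blocks inside $Y$ into one.
\end{proof}

\head{Case 5.} $\cP$ is separated and $d\ge2$ parts disagree.

\head{Decomposition Rule.} If $d>k$, return ``no''. Solve $(\{Y\},\lfloor k/2\rfloor)$ for each disagreeing part $Y$. If exactly one call fails, repeat it with parameter $k-1$. If all are now solved, combine the solutions with the agreeing parts, and return the result if its size is at most $|\cP|+k$. In every other case return ``no''.

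\begin{lemma}
The Decomposition Rule is correct and efficient.
\end{lemma}

\begin{proof}
By (\ref{eq:sum}), a solution within the bound exists exactly when the $d$ positive integers $f(Y)-1$ sum to at most $k$. Then at most one exceeds $\lfloor k/2\rfloor$, and none exceeds $k-1$. The calls weigh at most $kc^{k/2}+c^{k-1}$, and $1/c<0.37$.
\end{proof}

\subsection{Analysis for Crossing Splits}

Now let $\cP$ be simple, with one disagreeing part $B$. By (\ref{eq:sum}) we may set the other parts aside, take $\cP=\{B\}$, and intersect all clusters with $B$.

A {\it split} is a bipartition $\{C,B\setminus C\}$, where the cluster $C$ cuts $B$. Its members are its {\it sides}, and it cuts the sets that $C$ cuts. Two bipartitions of $B$ {\it cross} if the four intersections of their sides, the {\it regions}, are nonempty. A split cuts at most one block of a solution, by (S1). No block meets all four regions of two splits, by (S2).

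A {\it group} is a connected component of the graph on the splits in which crossing splits are adjacent. Its {\it atoms} are the maximal subsets of $B$ cut by none of its splits. A {\it module} is a set $Y\subseteq B$ such that no cluster cuts both $Y$ and $B\setminus Y$. Fix a group $\cK$.

\begin{lemma}\label{lem:atoms}
If neither $Y$ nor $B\setminus Y$ lies in an atom, then some split of $\cK$ cuts both. Every atom is a module.
\end{lemma}

\begin{proof}
A split that leaves $Y$ uncut and a split that leaves $B\setminus Y$ uncut have disjoint sides, so they do not cross. If every split of $\cK$ is of one of these kinds, then by connectivity all are of the same kind. This proves the first claim. A split that cuts an atom is outside $\cK$ and crosses no member of $\cK$. By the first claim it has a side inside an atom, which must be the atom that it cuts.
\end{proof}

\head{Case 6.} Two splits of $\cK$ cross, and at most one of their regions is an atom.

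\head{Branching Rule 4.} Take the child $\{R,B\setminus R\}$ for each of the four regions $R$.

\begin{lemma}
Branching Rule 4 is safe and efficient.
\end{lemma}

\begin{proof}
A block that meets several regions is cut by one of the two splits, so there are at most two such blocks. If there is one, it misses a region. If there are two, one lies in a side of the first split and the other in a side of the second, so together they miss a region. Hence some region is closed.

By Lemma~\ref{lem:atoms}, at least three children are not separated. The total weight is at most $2.5\,c^{k-1}<0.92\,c^k$.
\end{proof}

A {\it pair} is a side $a\cup b$ of a split of $\cK$ that consists of two atoms $a,b$. It cuts at most one block, so
\begin{equation}\label{eq:pair}
\text{if neither $a$ nor $b$ is closed, then some block meets both.}
\end{equation}
The splits of $\cK$ that separate $a$ from $b$ divide $B\setminus(a\cup b)$ into {\it classes} $R_1,\dots,R_q$.

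\head{Case 7.} Some pair $a\cup b$ has $q\ge3$ classes.

\head{Branching Rule 5.} Take the children $\cP_a=\{a,B\setminus a\}$, $\cP_b=\{b,B\setminus b\}$ and
\[ \cP_i=\{a\cup b\cup R_i\}\cup\{R_j:j\ne i\}\qquad(1\le i\le q). \]
There is one exception. If $q=3$, and $\cP_a$, $\cP_b$ and at least two of the $\cP_i$ are simple, then
\begin{itemize}
\item[(a)] if $a$ or $b$ disagrees, say $a$, keep only $\cP_a$;
\item[(b)] otherwise, if some $R_j$ disagrees, keep $\cP_a$, $\cP_b$ and one simple $\cP_i$ with $i\ne j$;
\item[(c)] otherwise keep all five, but first replace $k$ by $\min\{k,4\}$.
\end{itemize}

\begin{lemma}
Branching Rule 5 is safe and efficient.
\end{lemma}

\begin{proof}
By (\ref{eq:pair}), a solution refining neither $\cP_a$ nor $\cP_b$ has a block $Q$ meeting $a$ and $b$. Every split separating $a$ from $b$ cuts $Q$, so no other block meets two classes. Nor does $Q$, for it would meet all four regions of such a split and the split of $a\cup b$. At most one block is cut by $a\cup b$, so the solution refines some $\cP_i$.

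For the exception, use (\ref{eq:sum}) and monotonicity. In (a), $\opt(\cP_a)=f(a)+1$, which is a lower bound for every child. In (b), $\opt(\cP_i)=f(R_j)+2$, which is a lower bound for $\cP_1,\cP_2,\cP_3$. In (c), $\{a,b,R_1,R_2,R_3\}$ is a solution, since $a,b$ are modules and some $\cP_i$ is separated. So parameter 4 suffices.

For $q\ge4$ the total weight, divided by $c^k$, is at most $2/c+q/c^{q-1}<0.93$. For $q=3$ outside the exception, it is at most $1.5/c+3/c^2<0.95$ or at most $2/c+2/c^2$. In (a) and (b) it is at most $2/c+1/c^2$, and in (c) it tends to zero.
\end{proof}

\head{Case 8.} Some split of $\cK$ cuts eight disjoint pairs.

\head{Branching Rule 6.} In all possible ways, choose seven of these pairs and one atom from each, and make the seven atoms parts of their own.

\begin{lemma}
Branching Rule 6 is safe and efficient.
\end{lemma}

\begin{proof}
Suppose that two of the pairs have no closed atom. The blocks given by (\ref{eq:pair}) are both cut by the split, so they coincide. This block meets all four regions of the split and the split of either pair, which is impossible. The total weight is at most $8\cdot2^7c^{k-7}<0.9\,c^k$.
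\end{proof}

\begin{lemma}\label{lem:small}
If none of Cases 6--8 holds, then $|\cK|\le31$.
\end{lemma}

\begin{proof}
Suppose that $|\cK|>31$, and regard the atoms as points. There are at least seven points. Each split crosses another, so each side has at least two points. Identify each pair with its split, and call the other splits {\it large}.

As Case 7 fails, a pair $\{a,b\}$ has two classes. It can be crossed only by the splits with sides $a\cup R_1$ and $b\cup R_1$, and these cross each other. If two pairs $\{a,b\}$ and $\{b,y\}$ met, it would follow that $\cK$ consists of pairs inside $\{a,b,y\}$. So the pairs are disjoint, each crosses a large split, and the large splits are connected among themselves. As Case 8 fails, each large split crosses at most seven pairs. Hence there are $r\ge4$ large splits.

Call two sides of large splits {\it close} if they are equal or differ by exchanging one point for another. When two large splits cross, two regions are single points, as Case 6 fails. These two regions do not form a side, so each side of one split is close to a side of the other. Closeness is transitive. Otherwise some sides $A,A'$ have $|A\setminus A'|=|A'\setminus A|=2$; their other two regions are nonempty and hold at least three points together, which is Case 6. So the large splits have pairwise close sides $A_1,\dots,A_r$.

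Each $A_i$ contains $A_1\cap A_2$ or lies in $A_1\cup A_2$. A set with only the first property is not close to a set with only the second. Thus, after complementing all $A_i$ if necessary, $A_i=Y\cup\{u_i\}$ for a fixed $Y$. By Lemma~\ref{lem:atoms}, some split of $\cK$ cuts both $Y$ and its complement. No large split cuts $Y$, so it is a pair $\{y,z\}$ with $y\in Y$ and $z\notin Y$. This pair crosses every $A_i$ with $u_i\ne z$. That is at least three splits, a contradiction.
\end{proof}

\subsection{Instances with Small Groups}

Assume that every group has at most 31 splits.

\begin{lemma}\label{lem:divide}
Every module $Y$ with $|Y|\ge2$ has a partition into modules $Y_1,\dots,Y_r$, with $2\le r=O(1)$, such that at most $31$ blocks of any solution meet more than one $Y_i$.
\end{lemma}

\begin{proof}
Choose a largest side $A$ that is a proper subset of $Y$. One exists, as single labels are clusters. Let $\cK$ be the group of its split, and let the $Y_i$ be the nonempty sets $Y\cap a$, for the atoms $a$ of $\cK$. A block meeting two of them is cut by a split of $\cK$, which gives the bound 31.

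Suppose that a split cuts both $Y\cap a$ and its complement. It is not in $\cK$. It cuts neither $B\setminus Y$ nor $B\setminus a$, so these sets are nonempty and lie on opposite sides. Then $a\supseteq B\setminus Y$, so $a$ misses $A$. The side containing $B\setminus a$ therefore lies strictly between $A$ and $Y$, contrary to the choice of $A$.
\end{proof}

Let $Y$ be a module and $Z=B\setminus Y$. A {\it state} on $Y$ is a partition of $Y$ in which some blocks are marked, with no marks if $Z=\emptyset$. A partition $\cQ$ of $B$ induces a state $\cQ_Y$ with blocks $Q\cap Y$, marked when $Q$ meets $Z$. A state is {\it valid} if, after $Z$ is added to each marked block, the resulting sets satisfy (S1) and (S2) for the clusters that do not cut $Z$.

A marked block has {\it level} 0 if it lies in every cluster containing $Z$. It has level 2 if some cluster containing $Z$ cuts it, and level 1 otherwise.

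\begin{lemma}\label{lem:glue}
A partition $\cQ$ of $B$ is a solution if and only if $\cQ_Y$ and $\cQ_Z$ are valid and, for each $Q\in\cQ$ meeting both $Y$ and $Z$, the levels of $Q\cap Y$ and $Q\cap Z$ sum to at most $2$.
\end{lemma}

\begin{proof}
Each cluster leaves $Z$ or $Y$ uncut. So validity of the two states expresses (S1), and (S2) for clusters that leave the same set uncut. Now let $C$ leave $Z$ uncut and $D$ leave $Y$ uncut. They are nested or disjoint unless $C\supseteq Z$ and $D\supseteq Y$. In that case they conflict on $Q$ exactly when $Q\cap Y\not\subseteq C$, $Q\cap Z\not\subseteq D$, and either $C$ cuts $Q\cap Y$ or $D$ cuts $Q\cap Z$. Such $C,D$ exist exactly when both levels are positive and one is 2.
\end{proof}

\begin{lemma}\label{lem:dp}
The instance $(\{B\},k)$ can be solved in time $(k+2)^{O(1)}m^2n^4$.
\end{lemma}

\begin{proof}
Consider only solutions and states with at most $k+1$ blocks. The {\it signature} of a state counts its unmarked blocks and its marked blocks of each level. By Lemma~\ref{lem:glue}, the state $\cQ_Y$ of a solution can be replaced by any valid state with the same signature, matching marked blocks by level. This changes neither $|\cQ|$ nor $\cQ_{B\setminus Y}$.

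Divide $B$ recursively by Lemma~\ref{lem:divide}. For each of the $O(n)$ modules $Y$ obtained, we compute a list of valid states with the following property: every solution $\cQ$ can be changed into one whose state on $Y$ is listed, without changing $|\cQ|$ or $\cQ_{B\setminus Y}$. For a single label, list all valid states.

For $Y=Y_1\cup\dots\cup Y_r$, form candidates in all ways as follows. Choose a listed state on each $Y_i$. Choose at most 31 disjoint collections of their blocks, each with at most one block per $Y_i$. Merge each collection into one block, marked or not. Of the valid candidates, keep one per signature.

To verify the property, change $\cQ$ on $Y_1,\dots,Y_r$ in turn. Each change preserves the states on the other $Y_j$ and on $B\setminus Y$. By Lemma~\ref{lem:divide}, the state on $Y$ is now a candidate, and we replace it by the one kept for its signature.

So the list for $B$ contains a smallest solution if $f(B)\le k+1$, and is empty otherwise. Each list has at most $(k+2)^4$ states. Each module therefore has $(k+2)^{O(1)}$ candidates, and each candidate is tested against $O(m^2n^2)$ pairs of clusters in time $O((k+1)n)$ per pair.
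\end{proof}

\subsection{The Algorithm}

\begin{quote}
{\sc Soft}$(\cP,k)$\\
1. If $\cP$ is not simple, apply Branching Rule 3 or the Decomposition Rule.\\
2. Otherwise, if all parts agree, return $\cP$.\\
3. Otherwise, restrict to the disagreeing part. If some group has more than 31 splits, apply to it the first applicable one of Branching Rules 4--6. If not, use Lemma~\ref{lem:dp}.
\end{quote}

\begin{theorem}
The {\sc sMaf} problem can be solved in time $O(2.74^km^2n^4)$.
\end{theorem}

\begin{proof}
Run {\sc Soft} on the initial instance. It is correct by Lemmas \ref{lem:br3}--\ref{lem:dp}. Each rule makes $O(k+1)$ calls, all with smaller parameters, so for bounded $k$ the search tree has bounded size. Take a constant $A\ge2000$ large enough to cover these cases. By efficiency and induction, an instance of weight $w$ then has a search tree with at most $1+0.999Aw\le Aw$ nodes.

There are $O(mn)$ clusters. Testing simplicity, finding groups and atoms, and selecting a rule take time $O(m^2n^3)$ by inspecting pairs of clusters. Case 8 is found by counting, since the pairs are disjoint when it is reached (see the proof of Lemma~\ref{lem:small}). The total time is thus $c^k(k+2)^{O(1)}m^2n^4=O(2.74^km^2n^4)$. The forest is recovered from the partition as in Lemma~\ref{lem:partition}.
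\end{proof}

\subsection{A Remark on the Earlier Algorithm}\label{sec:example}

Branching Rule 3* of \cite{source} is not safe as stated. Let $X=\{\rho,1,1',2,2',3,3'\}$, and call each $\{i,i'\}$ a {\it couple}. Twelve sets $C$ consist of a couple and one more label other than $\rho$. For each, take the tree whose non-singleton clusters are $C$, $X\setminus\{\rho\}$ and $X$. The three couples and $\{\rho\}$ form a solution.

No solution with at most four blocks divides a couple. Indeed, any three labels other than $\rho$ disagree. A block containing 1 and 2 is cut by $\{1,1',3\}$ and $\{2,2',3\}$, which forces $1',2',3,3'$ into four further blocks. By symmetry, no block meets two couples. If $\{3,3'\}$ is divided, the blocks are therefore $\{1,1'\}$, $\{2,2'\}$, $\{3\}$ and $\{3'\}$, with $\rho$ added to the block of some label $x$. Then $x$ and an undivided couple not containing $x$ form a cluster that cuts two blocks.

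No two labels are siblings in all twelve trees, and $\{1,1',2\}$ is a smallest maximal sibling set. Rule 3* may be applied to this set and the tree with cluster $\{2,2',1\}$. Its three branches detach $\{1,2\}$, $\{2'\}$ and $\{1'\}$. Each divides a couple, so the rule rejects a yes-instance with $k=3$.

\section{Conclusion}

When the search refines a partition of the labels, progress is simply the number of new parts, and no accounting across forests is needed. This gives a three-rule proof of the $2.42^k$ bound for hard polytomies, and a proof of the $2.74^k$ bound for soft polytomies, both with smaller polynomial factors. We leave open whether the soft bound can be reached with a practical constant, and whether its base can be lowered to $2.42$.

\end{document}
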